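\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\SO}{SO}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Box distance between spheres]
{Equatorial projection gives the order of\\ the box distance between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constant factors, Gromov's box distance
between any two unit spheres: for $n<m$ it is of order
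$\sqrt{(m-n+\log m)/m}$.
The same formula holds for real, complex and quaternionic projective spaces.
In contrast, the special orthogonal groups are uniformly separated
in the box distance.
\end{abstract}

\keywords{box distance, sphere, projective space, Gaussian space,
first eigenvalue, Borsuk--Ulam theorem}
\subjclass[2020]{53C23, 60E15}

\maketitle

\section{Introduction}

Gromov \cite[Chapter 3$\frac12_+$]{G} introduced the \emph{box distance}
$\square$ in order to compare metric measure spaces.
Two spaces are within box distance $\varepsilon$ if their points can be
matched, respecting the measures, so that all distances agree up to
$\varepsilon$ once a set of measure $\varepsilon$ is discarded.
The box distance is equivalent to the Gromov--Prokhorov distance of
probability theory \cite{GPW,Lo}, and it is closely related to
Sturm's transportation distance \cite{St}.
Its general theory is presented in \cite{Sh}.
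Much less is known about its values on concrete spaces,
because a lower bound has to rule out every possible matching.

The basic test case is that of two spheres of different dimensions.
The question of computing or estimating $\square(S^n,S^m)$ goes back to
Gromov \cite[3$\frac12$.18]{G}; see also the introduction of \cite{LMS}.
Funano \cite{Fu} adapted a volume argument of Colding to show that
$\square(S^n,S^m)$ and $\square(\C P^n,\C P^m)$ stay away from zero
when $m-n$ is comparable to $m$, and thereby answered an exercise
in that section of Gromov's book.
He also bounded $\square(\SO(n),\SO(m))$ from below when $m-n$ is
at least of order $\sqrt m$.
To our knowledge, the order of $\square(S^n,S^m)$ has remained unknown
for $m-n=o(m)$, even for $m=n+1$.
Exact results for spheres are available for the Gromov--Hausdorff distance
\cite{LMS,KLM} and for one Gromov--Wasserstein distance \cite{AAC},
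but they do not decide this question.
For example, the Gromov--Hausdorff distance between $S^n$ and $S^{n+1}$
stays away from zero, whereas the box distance tends to zero.

In this paper we find the order for all pairs of dimensions.
Let $X_n$ stand for one of the four sequences
\[
S^n,\qquad \R P^n,\qquad \C P^n,\qquad \HH P^n,
\]
with the geodesic distance and the normalized volume measure.
The sphere has radius one and the projective spaces have diameter $\pi/2$.
We write $A\asymp B$ if $A/B$ lies between two positive universal constants.

\begin{thm} \label{thm:box}
For all integers $1\le n<m$,
\[
\square(X_n,X_m)\asymp\sqrt{\frac{m-n+\log m}{m}}.
\]
Moreover, if $m\to\infty$ and $1\le m-n=o(\log m)$, then
\[
(2-\sqrt2-o(1))\sqrt{\frac{\log m}{m}}
\le\square(S^n,S^m)\le(2+o(1))\sqrt{\frac{\log m}{m}}.
\]
\end{thm}

This answers Gromov's question up to a universal factor.
We do not determine the exact values or the optimal constants.

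The theorem is a consequence of a finer one, in which the discarded measure
and the error in distances are separate parameters.
Denote by $\dis_\kappa(X,Y)$ the least error that can be achieved
after discarding measure $\kappa$ (Definition \ref{defn:dis}).

\begin{thm} \label{thm:dis}
There is a universal constant $\kappa_0\in(0,1)$ such that,
for all $1\le n<m$ and $0<\kappa\le\kappa_0$,
\[
\dis_\kappa(X_n,X_m)\asymp
\min\left\{1,\sqrt{\frac{m-n+\log(1/\kappa)}{m}}\right\}.
\]
\end{thm}

The third family studied in \cite{Fu} behaves differently.
We equip $\SO(n)$ with the Hilbert--Schmidt distance and the Haar
probability measure.

\begin{thm} \label{thm:SO}
For all $2\le n<m$ and $0<\kappa\le\kappa_0$,
\[
\dis_\kappa(\SO(n),\SO(m))\asymp\sqrt{m-n}.
\]
In particular, $\inf_{2\le n<m}\square(\SO(n),\SO(m))>0$.
\end{thm}

We also obtain the order of Sturm's $L^p$-transportation distance
$\mathbb D_p$, with constants independent of $p$.

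\begin{cor} \label{cor:Sturm}
For $1\le p<\infty$ and $n<m$ as above,
\begin{align*}
\mathbb D_p(X_n,X_m)&\asymp\min\left\{1,\sqrt{\frac{m-n+p}{m}}\right\},\\
\mathbb D_p(\SO(n),\SO(m))&\asymp\sqrt{m-n}.
\end{align*}
\end{cor}

We close the introduction with a sketch of the proof of
Theorem \ref{thm:dis}.
The upper bound is elementary and comes from the projection of $X_m$
onto an equatorial $X_n$.
The two terms of the lower bound have different sources.

The term $m-n$ is spectral.
A matching with small error produces an almost $1$-Lipschitz map on $X_n$
whose distribution is close to the measure of $X_m$.
The first eigenvalue of $X_m$ has larger multiplicity than that of $X_n$.
Hence many first eigenfunctions of $X_m$ pull back to functions orthogonal
to the first eigenspace of $X_n$, and the Rayleigh quotient of these
must nearly double. This forces an error of order $\sqrt{(m-n)/m}$.
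The argument applies equally to $\SO(n)$.
A related use of near-equality in the Poincar\'e inequality,
to show that a contraction of Gaussian space is almost linear in some
directions, appears in \cite{DF}.

The term $\log(1/\kappa)$ is topological.
Each cap of $S^m$ of measure somewhat larger than $\kappa$ is matched
with a measure on $S^n$.
We transfer this measure to Gaussian space, using the Lipschitz estimate
for the central projection outside a ball,
as is done for spheres in \cite{Sh} and for ellipsoids in \cite{KS}.
By the Borsuk--Ulam theorem, some pair of opposite caps gives two measures
with the same barycenter.
Fathi's symmetrized transport inequality \cite{Fa} then shows that these
measures are closer to each other than the caps are, by a factor of
about $\sqrt2$.
(In \cite{LMS}, a Borsuk--Ulam argument is applied to the correspondence
itself, which is defined on the whole sphere.)
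For projective spaces we must first lift the matching to spheres.
We do so by proving a weak, dimension-free form of Wigner's theorem:
every almost isometric matching correlates with a linear
or conjugate-linear map.

\section{Preliminaries}

This section fixes the notation and collects the known results that we use.
The letters $c$ and $C$ denote positive universal constants whose values
may change. We always put $k:=m-n$.
For a real matrix or a linear map between Euclidean spaces,
$\|\cdot\|_{\op}$ is the operator norm and $\|\cdot\|_p$ is the
Schatten $p$-norm, so that $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
All traces are taken over $\R$.

\subsection{Partial distortion and box distance}

An \emph{mm-space} is a complete separable metric space $(X,d_X)$
with a Borel probability measure $\mu_X$.

\begin{defn}[Partial distortion] \label{defn:dis}
Let $X$ and $Y$ be mm-spaces. A \emph{$(\kappa,D)$-matching} of $X$ and $Y$
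is a pair $(\pi,Z)$, where $\pi$ is a coupling of $\mu_X$ and $\mu_Y$,
and $Z\subset X\times Y$ is a closed set with $\pi(Z)\ge1-\kappa$ and
\[
|\,d_X(x,x')-d_Y(y,y')\,|\le D\qquad\text{for all }(x,y),(x',y')\in Z.
\]
We define $\dis_\kappa(X,Y)$ to be the infimum of all $D>0$ for which
a $(\kappa,D)$-matching exists.
\end{defn}

Clearly $\dis_\kappa$ is nonincreasing in $\kappa$.

\begin{defn}[Box distance]
We set
\[
\square(X,Y):=\inf_{\kappa>0}\max\{\kappa,\dis_\kappa(X,Y)\}.
\]
\end{defn}

This is Gromov's $\square_1$, which is usually defined through
measure-preserving maps from $[0,1)$ to $X$ and to $Y$.
The definitions agree because a pair of such maps gives a coupling,
every coupling arises in this way, and passing to the closure of a subset
of $X\times Y$ does not increase the error; see \cite{Lo,Na}.

\begin{defn}[Transportation distance]
For $1\le p<\infty$, we define $\mathbb D_p(X,Y)$ to be the infimum of
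$\|\hat d\|_{L^p(\pi)}$ over all couplings $\pi$ of $\mu_X$ and $\mu_Y$
and all pseudo-metrics $\hat d$ on $X\sqcup Y$ extending $d_X$ and $d_Y$.
\end{defn}

\subsection{Transport inequalities}

We denote the quadratic Wasserstein distance by $W_2$ and the relative
entropy by $\Ent(\nu|\mu)=\int\log(d\nu/d\mu)\,d\nu$.
Note that $\nu\le s\mu$ implies $\Ent(\nu|\mu)\le\log s$.

\begin{thm}[see \cite{OV,Le}] \label{thm:Ric}
Let $\mu$ be the normalized volume measure of a closed connected Riemannian
manifold with Ricci curvature at least $K>0$.
For every probability measure $\nu$, every $1$-Lipschitz function $\phi$
and every $s>0$,
\[
W_2(\nu,\mu)^2\le\frac2K\Ent(\nu|\mu),\qquad
\mu\Bigl(\phi\ge\int\phi\,d\mu+s\Bigr)\le e^{-Ks^2/2}.
\]
\end{thm}

Let $\gamma$ be the standard Gaussian measure on $\R^N$.

\begin{thm}[Fathi \cite{Fa}] \label{thm:Fathi}
If two probability measures $\nu$ and $\nu'$ on $\R^N$ have finite
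second moments and the same barycenter, then
\[
W_2(\nu,\nu')^2\le2\Ent(\nu|\gamma)+2\Ent(\nu'|\gamma).
\]
\end{thm}

In \cite{Fa} this inequality is proved whenever one of the two measures is
centered. The form above follows, since translating both measures by minus
their barycenter $b$ preserves $W_2$ and lowers each entropy by $|b|^2/2$.

\subsection{Model spaces} \label{ssec:model}

Let $\F$ be $\R$, $\C$ or $\HH$, and let $\beta:=\dim_\R\F$.
For spheres we put $\F=\R$.
We regard the right $\F$-vector space $\F^{n+1}$ as a real Euclidean space.
For a unit vector $x$, let $[x]\in\F P^n$ be the line $x\F$ and let $P_x$ be
the orthogonal projection onto it. The map $P_x$ is $\F$-linear and
depends only on $[x]$.
If $t\in[0,\pi/2]$ is the distance between $[x]$ and $[x']$, then
\begin{equation} \label{eq:proj}
\begin{gathered}
|P_xx'|=\cos t,\qquad \tr(P_xP_{x'})=\beta\cos^2t,\\
\|P_x-P_{x'}\|_{\op}=\sin t,\qquad
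\min_{\zeta\in\F,\,|\zeta|=1}|x-x'\zeta|=2\sin(t/2).
\end{gathered}
\end{equation}

By a \emph{model space of index $n$} we mean $S^n$, $\F P^n$ or $\SO(n)$.
Each is a Riemannian submanifold of a Euclidean space $V_n$.
For $S^n$ we take $V_n=\R^{n+1}$.
For $\SO(n)$ we take the real $n\times n$ matrices with the norm
$\|\cdot\|_2$.
For $\F P^n$ we take the traceless self-adjoint $\F$-linear maps of
$\F^{n+1}$ with the norm $|A|:=\|A\|_2/\sqrt{2\beta}$, and identify $[x]$
with $P_x-I/(n+1)$.
If $t$ is the distance between two points of the mm-space, then their
distance in $V_n$ is $2\sin(t/2)$ for $S^n$, $\sin t$ for $\F P^n$,
and $t$ for $\SO(n)$. These are $1$-Lipschitz functions of $t$.
Hence a $(\kappa,D)$-matching $(\pi,Z)$ of two model spaces
of the same family satisfies
\begin{equation} \label{eq:chord}
|y-y'|\le|x-x'|+D\qquad\text{for all }(x,y),(x',y')\in Z,
\end{equation}
with the norms of $V_m$ and $V_n$.

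The following facts are classical; we need them only for $n\ge5$.
The model space lies on the sphere of radius $R_n$ about the origin
and is an orbit of a compact group acting orthogonally and irreducibly
on $V_n$.
Its first positive Laplace eigenvalue $\lambda_n$ equals its real dimension
divided by $R_n^2$, and has multiplicity $q_n=\dim V_n$.
With $\lambda_n'$ the next eigenvalue and $K_n$ a lower bound for the Ricci
curvature, we have
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & q_n & R_n^2 & \lambda_n & \lambda_n' & K_n\\ \hline
S^n & n+1 & 1 & n & 2(n+1) & n-1\\
\F P^n & n+\frac{\beta n(n+1)}2 & \frac n{2(n+1)} & 2\beta(n+1)
 & 4\beta(n+1)+8 & n-1\\
\SO(n) & n^2 & n & \frac{n-1}2 & n-2 & \frac{n-2}4
\end{array}
\]
Indeed, the eigenfunctions of $\F P^n$ are the spherical harmonics
invariant under the unit scalars, and these have even degree.
On $\SO(n)$, the representation of highest weight $(w_i)$ gives the
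eigenvalue $\frac12\sum_iw_i(w_i+n-2i)$.
We use the listed value of $R_n$ for every $n$.

\section{Upper estimates}

The upper bounds in all our theorems come from the two explicit matchings
of this section.

\begin{prop} \label{prop:upper}
For $1\le n<m$, $0<\kappa<1$ and $1\le p<\infty$,
\begin{align*}
\dis_\kappa(X_n,X_m)&\le2\arcsin\min\left\{1,\
\sqrt{\frac km}+\sqrt{\frac{2\log(1/\kappa)}{m-1}}\right\},\\
\mathbb D_p(X_n,X_m)&\le C\min\left\{1,\sqrt{\frac{k+p}m}\right\}.
\end{align*}
\end{prop}

\begin{proof}
The splitting $\F^{m+1}=\F^{n+1}\oplus\F^k$ embeds $X_n$ isometrically
in $X_m$. Write a uniformly distributed unit vector as $y=(y_1,y_2)$.
The map $y\mapsto y_1/|y_1|$ induces a measure-preserving map
$X_m\to X_n$, defined almost everywhere, which moves a point
by $\arcsin|y_2|$.
The function $|y_2|$ is $1$-Lipschitz and $\E|y_2|^2=k/(m+1)$.
By Theorem \ref{thm:Ric} on the unit sphere, the probability that
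$|y_2|\ge\sqrt{k/m}+s$ is at most $e^{-(m-1)s^2/2}$.
The first estimate follows from the triangle inequality, and the second
by integrating this tail bound.
\end{proof}

\begin{prop} \label{prop:upperSO}
For $2\le n<m$, there is a measure-preserving Borel map
$f:\SO(m)\to\SO(n)\subset\SO(m)$ with $\|U-f(U)\|_2\le2\sqrt{2k}$
for all $U$. Consequently, for these two groups,
$\dis_\kappa\le4\sqrt{2k}$ and $\mathbb D_p\le2\sqrt{2k}$.
\end{prop}

\begin{proof}
Treating one column at a time, we find a product $O$ of $k$ plane rotations
which has the same last $k$ columns as $U$ and is a Borel function of
these columns. Put $f(U):=O^{-1}U\in\SO(n)$.
Since $f(UW)=f(U)W$ for $W\in\SO(n)$, the map $f$ sends Haar measure to
Haar measure. The matrix $O-I$ has rank at most $2k$ and operator norm
at most $2$, so that $\|U-f(U)\|_2=\|O-I\|_2\le2\sqrt{2k}$.
\end{proof}

\section{Spectral lower estimate}

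Here we obtain the term $m-n$ of the lower bounds and prove
Theorem \ref{thm:SO}.
Throughout the section, $X$ and $Y$ are model spaces of the same family,
of indices $n<m$, with $n\ge2$ in the case of $\SO(n)$.
We first dispose of the case where $m-n$ is comparable to $m$.
The volume argument is of the kind used in \cite{Fu}.

\begin{lem} \label{lem:far}
If $n\le0.9m$ and $\kappa\le1/80$, then $\dis_\kappa(X,Y)\ge cR_m$.
\end{lem}

\begin{proof}
Let $(\pi,Z)$ be a $(\kappa,D)$-matching.

Suppose that $X=X_n$ and $Y=X_m$. We may assume $D\le1/3$.
A ball $B_r$ of radius $r\le1$ in $X_n$ satisfies
\[
(r/4)^{\beta n}\le\mu_{X_n}(B_r)\le(8r)^{\beta n}.
\]
The first inequality follows from the Bishop--Gromov theorem.
For the second, note that the distance from a point has density proportional
to $\sin^{\beta n-1}t\,\cos^{\beta-1}t$, and that $t/2\le\sin t\le t$ and
$\cos t\ge1/2$ on $[0,1]$.
It follows that $X$ is covered by at most $(8/D)^{\beta n}$ balls of
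radius $D$. The projection of $Z$ to $Y$ is then covered by as many sets of
diameter at most $3D$. Therefore
\[
\tfrac12\le(8/D)^{\beta n}(24D)^{\beta m}\le(192D^{1/10})^{\beta m},
\]
which gives $D\ge c$.

In $\SO(n)$, the mean square distance between two independent points is $2n$
and the diameter is at most $2\sqrt n$.
Taking two independent samples from $\pi$, we get
$2m\le(\sqrt{2n}+D)^2+8\kappa m$.
Thus $D\ge(\sqrt{1.9}-\sqrt{1.8})\sqrt m$.
\end{proof}

In the remaining case $0.9m<n<m$ we have $n\ge10$, and the table in
Subsection \ref{ssec:model} gives
\begin{equation} \label{eq:near}
\lambda_n'\ge\frac32\lambda_m,\qquad 1-\frac{q_n}{q_m}\ge\frac k{2m},\qquad
K_n,K_m\ge\frac m6,\qquad R_m\ge\frac12.
\end{equation}

For $y\in Y$, let $\Pi_y$ be the orthogonal projection of $V_m$ onto $T_yY$.
We need a substitute for the nearest-point projection onto $Y$
that is defined on a convex set.
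We use the cubic polynomials familiar from iterative orthogonalization
\cite{BB} and from the purification of density matrices \cite{Mc}.

\begin{lem} \label{lem:rho}
Let $m\ge5$. There are a compact convex set $\Omega\subset V_m$ containing $Y$
and a polynomial map $\rho:V_m\to V_m$ such that, for all $y\in Y$ and
$z\in\Omega$,
\[
|\rho(z)-y|\le36|z-y|,\qquad
\|d\rho_z-\Pi_y\|_2\le36\sqrt{\lambda_m}\,|z-y|.
\]
\end{lem}

\begin{proof}
In each case $\rho$ will fix $Y$ pointwise, so that the first inequality
follows from a bound for $\|d\rho_z\|_{\op}$ on $\Omega$.

For $Y=S^m$, let $\Omega$ be the unit ball and $\rho(z):=(3-|z|^2)z/2$.
Then $d\rho_z=\frac12(3-|z|^2)I-zz^T$ has operator norm at most $3/2$,
and $\|d\rho_z-\Pi_y\|_2\le(\sqrt{m+1}+2)|z-y|$.

In the other two cases we use the following observation.
On real square matrices, each of the maps $H\mapsto B_1HB_2$ and
$H\mapsto B_1H^TB_2$ has Hilbert--Schmidt norm $\|B_1\|_2\|B_2\|_2$.

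For $Y=\SO(m)$, let $\Omega:=\{\|z\|_{\op}\le1\}$ and
$\rho(z):=(3z-zz^Tz)/2$. The differential
\[
d\rho_z(H)=\tfrac12(3H-Hz^Tz-zH^Tz-zz^TH)
\]
has operator norm at most $3$, and
$d\rho_y(H)=\frac12(H-yH^Ty)=\Pi_yH$.
Replacing the factors $z$ by $y$ one at a time, we write
$2(d\rho_z-d\rho_y)$ as a sum of six maps of the above form.
In each, one of $B_1,B_2$ has Hilbert--Schmidt norm at most $|z-y|$
and the other has operator norm at most one.
Thus $\|d\rho_z-\Pi_y\|_2\le3\sqrt m\,|z-y|$.

For $Y=\F P^m$, write $z=A-I/(m+1)$ and $y=P-I/(m+1)$.
Define $\Omega$ by the condition $0\le A\le I$, and let $\rho(z)$ be the
traceless part of $3A^2-2A^3$.
Then $d\rho_z(H)$ is the traceless part of
\[
3(AH+HA)-2(A^2H+AHA+HA^2).
\]
Hence $\|d\rho_z\|_{\op}\le12$, and
$d\rho_y(H)=PH(I-P)+(I-P)HP=\Pi_yH$.
The same replacement of factors, now for real matrices of size $\beta(m+1)$,
gives
\[
\|d\rho_z-\Pi_y\|_2\le18\sqrt{\beta(m+1)}\,\|A-P\|_2
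=18\sqrt{\beta\lambda_m}\,|z-y|.
\]
Here we used that the Hilbert--Schmidt norm of a linear map does not increase
when the map is restricted to $V_m$ and projected to $V_m$.
\end{proof}

\begin{lem} \label{lem:spec}
Let $0.9m<n<m$, and let $G:V_n\to\Omega$ be $1.1$-Lipschitz. Then
\[
W_2(G_*\mu_X,\mu_Y)\ge\frac{R_m}{828}\sqrt{\frac k{2m}},
\]
where $W_2$ is taken in $V_m$.
\end{lem}

\begin{proof}
Denote the left-hand side by $w$.
Choose random points $x$ and $y$ with laws $\mu_X$ and $\mu_Y$ such that
$\E|G(x)-y|^2=w^2$, and put $F:=\rho\circ G|_X$.
The vectors $v\in V_m$ for which $\langle F,v\rangle$ is orthogonal to the
$\lambda_n$-eigenspace of $X$ form a subspace of dimension at least
$q_m-q_n$. Let $P$ be the orthogonal projection onto this subspace, and set
\[
s:=R_m\sqrt{\frac{\tr P}{q_m}}\ge R_m\sqrt{\frac k{2m}}.
\]
By irreducibility, $\E y=0$, and the self-adjoint operators $\E\,y\otimes y$
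and $\E\,\Pi_y$ are scalar. Their traces are $R_m^2$ and
$\dim Y=\lambda_mR_m^2$. Consequently,
\[
\E|Py|^2=s^2,\qquad \E\|P\Pi_y\|_2^2=\lambda_ms^2.
\]
The first inequality of Lemma \ref{lem:rho} now gives
\begin{equation} \label{eq:var}
\bigl(\E|PF(x)-\E PF(x)|^2\bigr)^{1/2}\ge s-36w.
\end{equation}
By the chain rule and the second inequality, almost surely
\[
\|d(PF)_x\|_2\le1.1\|P\,d\rho_{G(x)}\|_2
\le1.1\bigl(\|P\Pi_y\|_2+36\sqrt{\lambda_m}\,|G(x)-y|\bigr),
\]
so that
\begin{equation} \label{eq:energy}
\bigl(\E\|d(PF)_x\|_2^2\bigr)^{1/2}\le1.1\sqrt{\lambda_m}\,(s+36w).
\end{equation}
Every coordinate of $PF$ is a Lipschitz function orthogonal to the
$\lambda_n$-eigenspace. Therefore the left-hand side of \eqref{eq:energy}
is at least $\sqrt{\lambda_n'}$ times that of \eqref{eq:var}.
By \eqref{eq:near}, $\sqrt{\lambda_n'}\ge1.2\sqrt{\lambda_m}$.
We conclude that $1.2(s-36w)\le1.1(s+36w)$, that is, $s\le828w$.
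\end{proof}

\begin{prop} \label{prop:k}
There is a universal constant $\kappa_0\in(0,1/80]$ such that
\[
\dis_\kappa(X,Y)\ge cR_m\sqrt{\frac km}
\qquad\text{for all }0<\kappa\le\kappa_0.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:far} we may assume $n>0.9m$.
Let $(\pi,Z)$ be a $(\kappa,D)$-matching.
Choose a maximal family of points $(x_i,y_i)\in Z$ with $|x_i-x_j|\ge10D$
for $i\ne j$.
By \eqref{eq:chord}, the map $x_i\mapsto y_i$ is $1.1$-Lipschitz.
Extend it by Kirszbraun's theorem and compose with the nearest-point
projection onto $\Omega$. This gives a $1.1$-Lipschitz map $G:V_n\to\Omega$.
For $(x,y)\in Z$ there is $i$ with $|x-x_i|<10D$, and hence
\[
|G(x)-y|\le|G(x)-G(x_i)|+|y_i-y|\le22D.
\]

Let $\mu'$ and $\nu'$ be the marginals of $\pi$ conditioned on $Z$.
Their entropies relative to $\mu_X$ and $\mu_Y$ are at most
$-\log(1-\kappa)\le2\kappa$.
By Theorem \ref{thm:Ric} and \eqref{eq:near}, both $W_2(\mu',\mu_X)$ and
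$W_2(\nu',\mu_Y)$ are at most $5\sqrt{\kappa/m}$.
This holds for the Riemannian distances, and so also for the smaller
Euclidean ones. Since $W_2(G_*\mu',\nu')\le22D$, Lemma \ref{lem:spec} yields
\[
\frac{R_m}{828}\sqrt{\frac k{2m}}\le W_2(G_*\mu_X,\mu_Y)
\le22D+11\sqrt{\frac\kappa m}.
\]
As $R_m\ge1/2$ and $k\ge1$, the last term is at most half of the left-hand
side once $\kappa_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:SO}}]
For $\SO(m)$ we have $R_m=\sqrt m$, so the first assertion follows from
Propositions \ref{prop:upperSO} and \ref{prop:k}.
It implies that $\square(\SO(n),\SO(m))\ge\min\{\kappa_0,c\}$.
\end{proof}

\section{Logarithmic lower estimate}

It remains to obtain the term $\log(1/\kappa)$, after which we prove
Theorems \ref{thm:dis} and \ref{thm:box} and Corollary \ref{cor:Sturm}.
Put
\[
N:=\beta(n+1),\qquad M:=\beta(m+1),
\]
so that $N<M$, and let $S^{N-1}\subset\F^{n+1}$ and $S^{M-1}\subset\F^{m+1}$
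be the unit spheres.
The next notion allows us to treat spheres and projective spaces together.

\begin{defn}[Weak matching]
A \emph{weak $(\kappa,D,B)$-matching} is a coupling $\pi$ of the uniform
measures on $S^{N-1}$ and $S^{M-1}$ together with a closed set $Z$
such that $\pi(Z)\ge1-\kappa$ and
\begin{equation} \label{eq:weak}
\langle y-y',u\rangle\le(1+B|P_uy'|)\,(|x-x'|+D)
\end{equation}
for all $(x,y),(x',y')\in Z$ and $u\in S^{M-1}$.
Here $\langle\cdot,\cdot\rangle$ is the real inner product.
\end{defn}

By \eqref{eq:chord}, a $(\kappa,D)$-matching of $S^n$ and $S^m$ is a
weak $(\kappa,D,0)$-matching.

\begin{prop} \label{prop:BU}
For every $B\ge0$ and $\varepsilon\in(0,1/2)$ there is $\tau\in(0,1)$
with the following property.
If $N<M\le(1+\tau)N$, if $e^{-\tau M}\le\kappa\le\tau$, and if a
weak $(\kappa,D,B)$-matching exists, then
\[
D\ge(2-\sqrt2-\varepsilon)\sqrt{\frac{2\log(1/\kappa)}M}.
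\]
\end{prop}

\begin{proof}
Put $\ell:=\log(1/\kappa)$ and $T:=(1-\varepsilon/4)\sqrt{2\ell/M}$.
As $\tau\to0$, the hypotheses force $\ell\to\infty$, $\ell/M\to0$ and
$N/M\to1$; the symbol $o(1)$ refers to this limit.
For $u\in S^{M-1}$ define
\[
C_u:=\{\,y\in S^{M-1}\mid\langle y,u\rangle\ge T,\ |P_uy|\le2T\,\}.
\]
The measure $p$ of $C_u$ is independent of $u$.
For uniform $y$, the vector $P_uy\in u\F\cong\R^\beta$ has density
\[
(1+o(1))\Bigl(\frac M{2\pi}\Bigr)^{\beta/2}(1-|z|^2)^{(M-\beta-2)/2},
\qquad |z|<1.
\]
Integrate it over the ball of radius $M^{-1/2}$ centered at
$(T+M^{-1/2})u$. Since $M^{-1/2}=o(T)$ and $T=o(1)$, we obtain,
for small $\tau$,
\[
p\ge\exp\bigl(-(1+o(1))MT^2/2\bigr)\ge4\kappa.
\]

Let $(\pi,Z)$ be the weak matching and let $(x,y)$ have law $\pi$.
Let $r$ be independent of $(x,y)$ and distributed as the length of a standard
Gaussian vector in $\R^N$. Then $g:=rx$ has law $\gamma$.
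By the central limit theorem, $r\ge\sqrt N$ with probability at least $1/3$
when $\tau$ is small. Thus the event
\[
\mathcal E_u:=\{\,(x,y)\in Z,\ y\in C_u,\ r\ge\sqrt N\,\}
\]
has probability at least $(p-\kappa)/3\ge\kappa$.
The law $\gamma_u$ of $g$ conditioned on $\mathcal E_u$ therefore satisfies
$\gamma_u\le\kappa^{-1}\gamma$, and so $\Ent(\gamma_u|\gamma)\le\ell$.

The measure of $C_u\triangle C_{u'}$ tends to zero as $u'\to u$.
Hence the barycenter of $\gamma_u$ is a continuous function
$S^{M-1}\to\R^N$ of $u$.
Since $N\le M-1$, the Borsuk--Ulam theorem provides $u$ such that
$\gamma_u$ and $\gamma_{-u}$ have the same barycenter.
For this $u$, Theorem \ref{thm:Fathi} gives
\begin{equation} \label{eq:close}
W_2(\gamma_u,\gamma_{-u})\le2\sqrt\ell.
\end{equation}

On the other hand, if $(x,y),(x',y')\in Z$ with $y\in C_u$ and $y'\in C_{-u}$,
then \eqref{eq:weak} shows that $2T\le(1+2BT)(|x-x'|+D)$.
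Moreover, for $r,r'\ge\sqrt N$,
\[
|rx-r'x'|^2=(r-r')^2+rr'|x-x'|^2\ge N|x-x'|^2.
\]
Thus the distance between the supports of $\gamma_u$ and $\gamma_{-u}$ is
at least $\sqrt N\,(2T/(1+2BT)-D)$. Comparing with \eqref{eq:close}, we find
\[
D\ge\frac{2T}{1+2BT}-2\sqrt{\frac\ell N}
=\Bigl(2-\frac\varepsilon2-\sqrt2-o(1)\Bigr)\sqrt{\frac{2\ell}M},
\]
which proves the proposition.
\end{proof}

We next show that a matching of projective spaces lifts to a weak matching
of spheres. Call a map $L:\F^{n+1}\to\F^{m+1}$ \emph{semilinear}
if it is $\F$-linear, or if $\F=\C$ and it is conjugate-linear.
For such $L$ and unit vectors $x,y$, the number $|P_yLx|$ depends only
on $[x]$ and $[y]$.

The following lemma is the case $p=4$ of the noncommutative Khintchine
inequality \cite{LP} in its iterated form (cf.\ \cite{HP}).
We include the short proof.

\begin{lem} \label{lem:Kh}
Let $Q_{ij}=Q_{ji}$, $1\le i,j\le N$, be real symmetric matrices of the same
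size, and let $J$ be the block matrix $(Q_{ij})$.
For a standard Gaussian vector $g\in\R^N$, put
$Q(g):=\sum_{i,j}(g_ig_j-\delta_{ij})Q_{ij}$. Then
\[
\E\|Q(g)\|_4^4\le128\Bigl(\Bigl\|\sum_{i,j}Q_{ij}^2\Bigr\|_2^2
+\|J\|_4^4\Bigr).
\]
\end{lem}

\begin{proof}
Let $g'$ be an independent copy of $g$. The vectors $\xi:=(g+g')/\sqrt2$ and
$\eta:=(g-g')/\sqrt2$ are independent and standard Gaussian, and
$Q(g)-Q(g')=2\sum\xi_i\eta_jQ_{ij}$.
As $\E Q(g')=0$, Jensen's inequality gives
\[
\E\|Q(g)\|_4^4\le16\,\E\Bigl\|\sum_{i,j}\xi_i\eta_jQ_{ij}\Bigr\|_4^4.
\]
For rectangular matrices $B_1,\dots,B_N$ of equal size, let $B_{\rm row}$ and
$B_{\rm col}$ be the block row and the block column formed from them.
By Wick's formula and the Cauchy--Schwarz inequality,
\begin{align*}
\E\Bigl\|\sum_i\xi_iB_i\Bigr\|_4^4
&=\|B_{\rm row}\|_4^4+\|B_{\rm col}\|_4^4
+\sum_{i,j}\tr\bigl((B_iB_j^T)^2\bigr)\\
&\le2\|B_{\rm row}\|_4^4+2\|B_{\rm col}\|_4^4,
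\end{align*}
because $\sum_{i,j}\|B_iB_j^T\|_2^2=\|B_{\rm col}\|_4^4$.
Apply this first in $\xi$ and then in $\eta$.
Four block matrices appear, each with coefficient $4$.
Two of them equal $J$. The other two are the row and the column of all
the $Q_{ij}$, and for each of these $\|\cdot\|_4^4$ equals
$\|\sum Q_{ij}^2\|_2^2$.
\end{proof}

\begin{lem} \label{lem:Wigner}
There are universal constants $a\in(0,1)$ and $n_0$ such that the following
holds for $n_0\le n<m$.
If $(\pi,Z)$ is a $(\frac1{100},\frac1{100})$-matching of $\F P^n$ and
$\F P^m$, then there is a semilinear map $L$ with
\[
\|L\|_{\op}\le1\qquad\text{and}\qquad\int|P_yLx|\,d\pi([x],[y])\ge a.
\]
\end{lem}

\begin{proof}
We enlarge $n_0$ several times during the proof.
Let $([x],[y])$ have law $\pi$, and choose the unit representative $x$
uniformly at random. With $r$ as in the proof of Proposition \ref{prop:BU},
the vector $g:=rx$ is standard Gaussian in $\R^N$.
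Set $A(g):=\E[P_y\mid g]$, a real symmetric $M\times M$ matrix.
It depends only on $[x]$, so it is an even function of $g$, and
\[
0\le A\le I,\qquad\tr A=\beta,\qquad\E A=\frac\beta MI.
\]
Let $A=A_0+A_2+A_4+\cdots$ be its Hermite expansion.
Its quadratic part is
\[
A_2=\sum_{i,j}(g_ig_j-\delta_{ij})Q_{ij},\qquad
Q_{ij}:=\tfrac12\E[(g_ig_j-\delta_{ij})A].
\]

We first show that $A_2$ is large.
Let $g'$ be a standard Gaussian vector, jointly Gaussian with $g$, such that
$\E g_ig_j'=\delta_{ij}/2$, and put $x':=g'/|g'|$.
Given $(g,g')$, choose $[y]$ and $[y']$ independently according to the
conditional laws of $\pi$ at $[x]$ and at $[x']$.
Both pairs lie in $Z$ with probability at least $0.98$.
Using \eqref{eq:proj} and the fact that $\cos^2$ is $1$-Lipschitz, we get
\[
\E\tr(A(g)A(g'))=\E\tr(P_yP_{y'})
\ge\beta\bigl(\E\langle x,x'\rangle^2-0.03\bigr)\ge0.21\beta,
\]
since $\langle x,x'\rangle\to1/2$ in probability as $N\to\infty$.
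By Mehler's formula and $\E\|A\|_2^2\le\beta$, the left-hand side is
\[
\sum_j2^{-j}\E\|A_j\|_2^2
\le\frac{\beta^2}M+\frac14\E\|A_2\|_2^2+\frac\beta{16}.
\]
For $\beta/M\le0.02$ it follows that
\[
\frac\beta2\le\E\|A_2\|_2^2=\E\tr(AA_2)\le\beta\,\E\|A_2\|_{\op},
\]
and therefore $\E\|A_2\|_4^4\ge1/16$.

We next extract a real-linear map.
Bessel's inequality, applied to $Av$ for each $v\in\R^M$, gives
\[
2\sum_{i,j}Q_{ij}^2=\E A_2^2\le\E A^2\le\frac\beta MI.
\]
Hence $\|\sum Q_{ij}^2\|_2^2\le4/M$, and $J:=(Q_{ij})$ satisfies
$\|J\|_2^2\le2$. By Lemma \ref{lem:Kh},
\[
\frac1{16}\le128\Bigl(\frac4M+2\|J\|_{\op}^2\Bigr),
\]
so that $\|J\|_{\op}\ge2^{-7}$ for large $n_0$.
Since
\[
J=\frac12\E[gg^T\otimes A]-\frac\beta{2M}I\ge-\frac\beta{2M}I,
\]
the largest eigenvalue of $J$ is at least $2^{-7}$.
Regard a corresponding unit eigenvector as an $M\times N$ matrix $L_0$.
Then $\|L_0\|_2=1$ and
\[
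\E|P_yL_0g|^2=\E\langle AL_0g,L_0g\rangle\ge2^{-6}.
\]
As $\E|L_0g|^4\le3$, H\"older's inequality yields
$\E|P_yL_0g|\ge2^{-9}/\sqrt3\ge2^{-10}$.

To control the operator norm, use the singular value decomposition to write
$L_0=L'+L''$, where $L''$ collects the singular values larger than
$2^{12}/\sqrt N$. The projection $\Pi$ onto the range of $L''$ has rank at most
$2^{-24}N$, so that
\[
\E|P_yL''g|\le\bigl(\E\tr(P_y\Pi)\bigr)^{1/2}\bigl(\E|L''g|^2\bigr)^{1/2}
\le\Bigl(\frac{\beta\tr\Pi}M\Bigr)^{1/2}\le2^{-11}.
\]
Thus $\E|P_yL'g|\ge2^{-11}$.
Since $r$ is independent of $(x,[y])$ and $\E r\le\sqrt N$, the map
$L_1:=2^{-12}\sqrt N\,L'$ satisfies $\|L_1\|_{\op}\le1$ and
$\E|P_yL_1x|\ge2^{-23}$.

Finally we make the map semilinear. For $\F=\R$ there is nothing to do.
For $\F=\C$, the map $L_1$ is the sum of the two semilinear contractions
$x\mapsto\frac12(L_1x\pm L_1(x\mathrm i)\mathrm i)$.
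For $\F=\HH$, let $e$ and $s$ run over $\{1,\mathrm i,\mathrm j,\mathrm k\}$
and put
\[
L^ex:=\frac14\sum_sL_1(xs)\,\bar e\,\bar s.
\]
Each $L^e$ is an $\HH$-linear contraction. We have $L_1x=\sum_e(L^ex)e$,
because $\sum_e\bar e\zeta e=4\operatorname{Re}\zeta$ for $\zeta\in\HH$,
and $|P_y((L^ex)e)|=|P_yL^ex|$.
In every case, the triangle inequality shows that one of at most four
semilinear contractions satisfies the assertion with $a=2^{-25}$.
\end{proof}

\begin{lem} \label{lem:lift}
There are universal constants $a_1\in(0,1)$ and $B_0>0$ such that,
if $1/a_1\le n<m$ and $\kappa,D\le a_1$, then every $(\kappa,D)$-matching of
$\F P^n$ and $\F P^m$ gives rise to a weak
$(\kappa+e^{-a_1N},D,B_0)$-matching.
\end{lem}

\begin{proof}
Take $a_1\le\min\{1/100,1/n_0,a^2/256\}$.
Let $(\pi,Z)$ be the matching, let $L$ be given by Lemma \ref{lem:Wigner},
and put $\alpha([x],[y]):=|P_yLx|\in[0,1]$.
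Write $d$ for the distance of $\F P^n$. For two points of $Z$,
\eqref{eq:proj} gives
\[
|\alpha([x],[y])-\alpha([x'],[y'])|\le2d([x],[x'])+D.
\]
Hence the nonnegative $2$-Lipschitz function
\[
\phi([x]):=\inf_{([x'],[y'])\in Z}\bigl(\alpha([x'],[y'])+2d([x],[x'])\bigr)
\]
satisfies $\alpha-D\le\phi\le\alpha$ on $Z$.
Its mean is at least $a-\kappa-D\ge3a/4$.
By Theorem \ref{thm:Ric} on $S^{N-1}$, the set $\{\phi<a/2\}$ has measure
at most $\exp(-(N-2)a^2/128)\le e^{-a_1N}$. Therefore
\[
\pi(Z\cap\{\alpha\ge a/2\})\ge1-\kappa-e^{-a_1N}.
\]

Given $([x],[y])$ with law $\pi$, choose the unit representative $x$ uniformly
at random, and choose the representative of $[y]$ by the rule
\begin{equation} \label{eq:rule}
y=\frac{P_yLx}{|P_yLx|}.
\end{equation}
If $\alpha=0$, choose $y$ uniformly instead.
By semilinearity, $y$ is uniformly distributed among the unit vectors of its
line, conditionally on $([x],[y])$.
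So the law $\tilde\pi$ of $(x,y)$ is a coupling of the uniform measures on
$S^{N-1}$ and $S^{M-1}$.
Let $\tilde Z$ be the closed set of pairs $(x,y)$ that lie over
$Z\cap\{\alpha\ge a/2\}$ and satisfy \eqref{eq:rule}.
Then $\tilde\pi(\tilde Z)\ge1-\kappa-e^{-a_1N}$.

Take $(x,y),(x',y')\in\tilde Z$ and put $s:=|x-x'|+D$.
Since $2\sin(t/2)$ is $1$-Lipschitz in $t$, \eqref{eq:proj} provides a unit
scalar $\zeta$ with $|y-y'\zeta|\le s$, and it also shows that
$\|P_y-P_{y'}\|_{\op}\le s$.
Thus $|P_yLx-P_{y'}Lx'|\le2s$. Both of these vectors have length at least
$a/2$, so \eqref{eq:rule} gives $|y-y'|\le4s/a$.
It follows that $|\zeta-1|=|y'\zeta-y'|\le(1+4/a)s$.
For every $u\in S^{M-1}$, the $\F$-linearity of $P_u$ now yields
\[
\langle y-y',u\rangle\le|y-y'\zeta|+|P_uy'|\,|\zeta-1|
\le\bigl(1+(1+4/a)|P_uy'|\bigr)s.
\]
This is \eqref{eq:weak} with $B_0=1+4/a$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:dis}}]
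The upper bound is contained in Proposition \ref{prop:upper}.
Let $\kappa_0$ be as in Proposition \ref{prop:k}, let $\kappa\le\kappa_0$,
and write $D_0:=\dis_\kappa(X_n,X_m)$. That proposition gives
\begin{equation} \label{eq:k}
D_0\ge c\sqrt{k/m}.
\end{equation}
Take $\tau$ from Proposition \ref{prop:BU} for $B=B_0$ and $\varepsilon=1/4$,
and set
\[
\tau_1:=\min\{\tau,a_1/2\},\qquad \ell:=\min\{\log(1/\kappa),\tau_1m\}.
\]
In view of \eqref{eq:k}, it suffices to prove $D_0\ge c\sqrt{\ell/m}$.
This is clear if $D_0\ge a_1$.
It follows from \eqref{eq:k} if $k>\tau n$, and also if $\ell$ is at most
a universal constant.

We may therefore assume that $D_0<a_1$, that $k\le\tau n$,
and that $\ell$ exceeds a universal constant of our choice.
Then $n\ge m/2\ge\ell/2$, so we can arrange that $n\ge1/a_1$,
$e^{-\ell}\le a_1$ and $2e^{-\ell}\le\tau$.
Note also that $\ell\le a_1N$, $\ell\le\tau M$ and $M\le(1+\tau)N$.
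For any $D\in(D_0,a_1)$ there is an $(e^{-\ell},D)$-matching of $X_n$ and
$X_m$, because $e^{-\ell}\ge\kappa$.
It yields a weak $(2e^{-\ell},D,B_0)$-matching, directly for spheres and by
Lemma \ref{lem:lift} for projective spaces.
Proposition \ref{prop:BU} gives
\[
D\ge\frac14\sqrt{\frac{2(\ell-\log2)}M}\ge c\sqrt{\frac\ell m}.
\]
Letting $D$ decrease to $D_0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:box}}]
Both upper bounds follow from Proposition \ref{prop:upper} with
$\kappa=m^{-1/2}$.

For the first lower bound, put $\delta:=\sqrt{(k+\log m)/m}\le\sqrt2$.
We must show that $\max\{\kappa,\dis_\kappa(X_n,X_m)\}\ge c\delta$ for every
$\kappa>0$. This is clear for $\kappa>\kappa_0$.
If $m^{-1/4}\le\kappa\le\kappa_0$, then $\kappa\ge\sqrt{(\log m)/m}$,
and we combine this with \eqref{eq:k}.
If $\kappa\le\min\{\kappa_0,m^{-1/4}\}$, then
$\log(1/\kappa)\ge\frac14\log m$ and Theorem \ref{thm:dis} applies.

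Now let $k=o(\log m)$ and $\kappa_m:=3\sqrt{(\log m)/m}$.
For large $m$ the upper bound gives $\square(S^n,S^m)<\kappa_m$.
By the monotonicity of $\dis_\kappa$, this implies
$\square(S^n,S^m)\ge\dis_{\kappa_m}(S^n,S^m)$.
Since $2\log(1/\kappa_m)=(1+o(1))\log m$, Proposition \ref{prop:BU} with $B=0$
and arbitrarily small $\varepsilon$ gives the second lower bound.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:Sturm}}]
The upper bounds are in Propositions \ref{prop:upper} and \ref{prop:upperSO}.
If $\|\hat d\|_{L^p(\pi)}<s$, then by Markov's inequality $\pi$ and the set
$\{\hat d\le s/\kappa_0\}$ form a $(\kappa_0^p,2s/\kappa_0)$-matching.
Hence $\mathbb D_p\ge\frac12\kappa_0\dis_{\kappa_0^p}$ for any two mm-spaces,
and the lower bounds follow from Theorems \ref{thm:dis} and \ref{thm:SO}.
\end{proof}

\end{document}
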